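\documentclass[12pt,aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title{All-order radiative corrections in bumblebee electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the bumblebee self-energy in the
Kosteleck\'y-Samuel model at every loop order in dimensional regularization. The
exact inverse propagator is the Maxwell kernel plus a matrix of rank one, whose
dependence on the coupling $\lambda$ is obtained in closed form. The
Nambu-Goldstone photon stays massless, with unit residue. We evaluate the
complete one-loop self-energy in the principal-value prescription, finite part
included. The mass term of the longitudinal mode, which is known to be
uncorrected at order $\lambda$, is renormalized at order $\lambda^2$. At leading
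order in $p^2/b^2$ we sum this term over all loops. It runs with the beta function
$\lambda^2/4\pi^2$ and vanishes logarithmically in the infrared. In the retarded
prescription we also sum the leading corrections near the pole $b\cdot p=0$ of
the massive mode. They turn the pole into a branch point with anomalous exponent
$[b^2p^2-(b\cdot p)^2]/(6\pi^2b^4)$.
\end{abstract}

\maketitle

\section{Introduction}

Lorentz symmetry may be broken at low energies if a tensor field of a more
fundamental theory condenses, as was proposed for string theory in
Ref.~\cite{KS}. The resulting backgrounds are among the coefficients of the
standard model extension \cite{sme}. Their dynamics is usually studied in
bumblebee models, where a potential gives a vector field $B_\mu$ a vacuum value
$b_\mu$ \cite{KS,BK}.

The Kosteleck\'y-Samuel (KS) model combines the Maxwell kinetic term with a
smooth quadratic potential of strength $\lambda$. It has two Nambu-Goldstone (NG)
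modes that behave as photons, and a massive mode that moves the field off the
minimum of the potential \cite{BK}. The Hamiltonian is unbounded below unless the
phase space is restricted \cite{BGPV,Carroll}. This instability, and the cubic
potentials that avoid it, have been reexamined recently \cite{ZLX,BPW}. The free
theory was quantized in Ref.~\cite{Hernaski}.

Radiative corrections in the KS model were first computed by Maluf, Silva and
Almeida \cite{MSA}. They obtained the divergent part of the one-loop self-energy
at order $\lambda$, and found it to be nontransverse and free of any mass
correction. A St\"uckelberg version of the calculation also reports only a
divergence of order $\lambda$ \cite{BM}. One-loop results exist as well for the
flow of nonpolynomial potentials \cite{AK} and for extensions with a complex field
or with gravity \cite{Carvalho,Alfaia}. The general one-loop formula of
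Ref.~\cite{RS} requires a positive definite mass tensor, whereas the bumblebee
mass matrix has rank one.

A second line of work, started by Nambu \cite{Nambu}, compares such models with
electrodynamics in the gauge $B^2=b^2$. The equivalence was checked at one loop
\cite{AC} and argued to all orders \cite{EU,EM}, with constraints or initial
conditions that remove the massive mode. To our knowledge, the self-energy of the
unrestricted model is not known beyond the divergence found in Ref.~\cite{MSA}.

In this letter we study that self-energy to all orders. We obtain four results:
the exact form (\ref{exact}) of the inverse propagator; the complete one-loop
self-energy (\ref{w1})--(\ref{oneloop}), which contains a mass correction; the
all-loop mass term (\ref{mass}); and the all-loop behavior (\ref{branch}) of the
massive mode near its pole. The tools are borrowed from other settings. They are
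the auxiliary field of the $O(N)$ model \cite{CJP}, and the vanishing of closed
ghost loops in axial gauges \cite{Leibbrandt} and of closed response loops in
stochastic dynamics \cite{MSR}. The last summation uses the exponentiation of
Bloch and Nordsieck \cite{BN}, in the form that Kraichnan applied to random
advection \cite{Kraichnan}.

Section \ref{sec:model} sets up the model and a convenient form of its Feynman
rules. The radiative corrections are derived in Sec.~\ref{sec:rad}, and
Sec.~\ref{sec:concl} contains the conclusions. The one-loop integrals are
evaluated in the Appendix.

\section{Bumblebee electrodynamics}\label{sec:model}

In the absence of matter, the KS Lagrangian is
\begin{equation}
\mathcal L=-\frac14B_{\mu\nu}B^{\mu\nu}-\frac\lambda4\,(B^\mu B_\mu\pm b_0^2)^2,
\qquad B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu .
\end{equation}
We work in $D=4-\epsilon$ Euclidean dimensions and allow a more general potential,
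\begin{equation}
S=\int d^Dx\left[\frac14B_{\mu\nu}B_{\mu\nu}+V(Y)\right],\qquad
Y=\frac{B^2-b_0^2}{2},\qquad V(Y)=\frac{Y^2}{2\alpha}+O(Y^3),
\end{equation}
where $\alpha=1/(2\lambda)$. The KS model has no $O(Y^3)$ terms. We set
$B_\mu=b_\mu+\beta_\mu$, with $b_\mu=vn_\mu$ and $n^2=1$, so that
\begin{equation}
Y=b\cdot\beta+\tfrac12\beta^2+\zeta,\qquad \zeta=\tfrac12(v^2-b_0^2).
\end{equation}
The constant $\zeta$ is a counterterm, chosen so that $b_\mu$ is the exact vacuum
value. Real $v$ describes a spacelike vacuum. The timelike case follows by
continuing to $v^2<0$, which is harmless because each graph below is a monomial in
$1/v$. Minkowski expressions are recovered by reversing the sign of every scalar
product.

We split momenta along and across $n_\mu$, as $k=\omega n+\bk$ for a loop momentum
and $p=\Omega n+\bp$ for the external one. The transverse space has $d=D-1$
dimensions and indices $i,j$. We write $P=|\bp|$ and assume $\Omega\neq0$. The free
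propagator is $D_{\mu\nu}=D^\perp_{\mu\nu}+D^\alpha_{\mu\nu}$, where
\begin{align}
D^\perp_{\mu\nu}(k)&=\frac{\delta_{\mu\nu}-n_\mu n_\nu+\bk_\mu\bk_\nu\,s(\omega)}{k^2},\\
D^\alpha_{\mu\nu}(k)&=\frac{\alpha}{v^2}\left[n_\mu n_\nu+\bk_\mu n_\nu\,r(\omega)
-n_\mu\bk_\nu\,r(-\omega)+\bk_\mu\bk_\nu\,s(\omega)\right],
\end{align}
with $r=1/\omega$ and $s=1/\omega^2$. We call these a photon line and an
$\alpha$ line.

Inside loops the poles at $\omega=0$ need a prescription, which replaces $r$ and
$s$ by smooth bounded functions, with $s$ even. The principal-value (PV)
prescription \cite{Leibbrandt} is the limit $\eta\to0$ of
\begin{equation}
r=\frac{\omega}{\omega^2+\eta^2},\qquad s=\frac{\omega^2-\eta^2}{(\omega^2+\eta^2)^2}.
\end{equation}
The retarded prescription has $r=1/(\omega-i\eta)$ and the same $s$. A line that
carries only the external momentum is left unregulated. For any choice of $r$ and
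$s$,
\begin{equation}\label{Db}
D_{\mu\nu}(k)\,b_\nu=\alpha R_\mu(k),\qquad
R_\mu(k)=\frac{n_\mu+\bk_\mu\,r(\omega)}{v},\qquad b\cdot R=1 .
\end{equation}
The transverse integrals are done first, in $d$ dimensions. Our structural results
use a single property of this regularization: the integral of a polynomial in a
transverse loop momentum is zero \cite{Collins}. They therefore hold for any $r$
and $s$, before the limit $\eta\to0$ is taken.

The vertices of the original action mix different powers of $\lambda$, and it is
better to reorganize them. Let
\begin{equation}
W(\sigma)=\mathop{\rm ext}_Y\,[\sigma Y-V(Y)]
=\frac\alpha2\sigma^2+\sum_{j\ge3}W_j\sigma^j
\end{equation}
be the Legendre transform of the potential. Introduce an independent Gaussian
field $\tau$ with $\langle\tau(x)\tau(y)\rangle=-\delta(x-y)/\alpha$, and define
$\sigma=\tau+b\cdot\beta/\alpha$. Then
\begin{equation}\label{HS}
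\Big\langle e^{-\int[\sigma(\beta^2/2+\zeta)-\sum_jW_j\sigma^j]}\Big\rangle_\tau
=e^{-\int[V(Y)-(b\cdot\beta)^2/2\alpha]} .
\end{equation}
Indeed, closed cycles of $\tau$ lines are integrals of a constant and vanish, so
the average is given by its stationary point. Including the Gaussian weight, the
density in the exponent is $W(\sigma)-\sigma Y+(b\cdot\beta)^2/2\alpha$, and the
stationary value of $W-\sigma Y$ is $-V(Y)$.

The right side of Eq.~(\ref{HS}) is the original interaction. We may thus use the
vertices $\sigma\beta^2$, $\sigma^j$ and $\zeta\sigma$, together with the
contractions that follow from Eq.~(\ref{Db}),
\begin{equation}\label{rules}
\langle\beta_\mu(k)\beta_\nu(-k)\rangle=D_{\mu\nu}(k),\qquad
\langle\beta_\mu(k)\sigma(-k)\rangle=R_\mu(k),\qquad
\langle\sigma\sigma\rangle=0 .
\end{equation}
We call $R_\mu$ a mixed line. These are the Feynman rules of the action density
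$\frac14B_{\mu\nu}B_{\mu\nu}+\sigma Y-W(\sigma)$. A source for $\sigma$ merely
shifts $Y$ in Eq.~(\ref{HS}), so an insertion of $\sigma$ is an insertion of
$V'(Y)$, up to contact terms. Hence $\sigma$ is the massive mode in the sense of
Ref.~\cite{BK}.

\section{Radiative corrections}\label{sec:rad}

\emph{Structure at all orders.}
Consider a one-particle irreducible (1PI) graph with at least one loop, $m$
amputated $\sigma$ legs, and any number of amputated $\beta$ legs. Suppose it has
$N_\beta$ vertices $\sigma\beta^2$, $N_j$ vertices $\sigma^j$, $I_R$ mixed lines
and $I_\alpha$ $\alpha$ lines. Let $H$ be the graph that remains when the photon
lines are erased and all vertices are kept.

If $H$ contains a cycle, we can choose one loop momentum to run around that cycle
and nowhere else. Mixed lines and $\alpha$ lines are polynomials in the transverse
momentum, so the graph vanishes. In a nonvanishing graph $H$ is therefore a union
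of $N_{\rm tree}\ge1$ disjoint trees. Moreover, since
$\langle\sigma\sigma\rangle=0$, each $\sigma$ leg is either external or the end of
a mixed line. These two facts give
\begin{equation}
I_R+I_\alpha=N_\beta+\sum_jN_j-N_{\rm tree},\qquad
I_R+m=N_\beta+\sum_jjN_j .
\end{equation}
Subtracting, we arrive at
\begin{equation}\label{count}
m=N_{\rm tree}+I_\alpha+\sum_{j\ge3}(j-1)N_j .
\end{equation}
This identity has three consequences.
\begin{enumerate}
\item No graph has $m=0$. At $\sigma=0$ the 1PI effective action is exactly the
Maxwell action.
\item A graph with $m=1$ has no $\alpha$ line and no vertex $\sigma^j$. It is
independent of the potential.
\item A graph with $m=2$ has at most one $\alpha$ line and no vertex $\sigma^j$.
\end{enumerate}

By the first of these, the $\beta$ tadpole vanishes. The $\sigma$ tadpole is
cancelled by $\zeta$, which enters no other 1PI graph. The quadratic effective
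action thus has the density
\begin{equation}\label{quad}
\tfrac12\beta_\mu(-p)K_{\mu\nu}\beta_\nu(p)+\sigma(-p)\,w(p)\cdot\beta(p)
-\tfrac12a(p)\,\sigma(-p)\sigma(p),
\end{equation}
where $K_{\mu\nu}=p^2\delta_{\mu\nu}-p_\mu p_\nu$. An $L$-loop graph for $w_\mu$
($m=1$) or for $a$ ($m=2$) has $2L$ cubic vertices and $2L-m$ mixed lines. Each
mixed line carries $1/v$, and each $\alpha$ line carries $\alpha/v^2$. Therefore
\begin{equation}\label{series}
\begin{gathered}
w_\mu=b_\mu+\sum_{L\ge1}v^{1-2L}w^{(L)}_\mu,\qquad a=A_0+\alpha A_1,\\
A_0=\sum_{L\ge1}v^{2-2L}a_0^{(L)},\qquad A_1=1+\sum_{L\ge1}v^{-2L}a_1^{(L)},
\end{gathered}
\end{equation}
with coefficients that depend neither on $v$ nor on the potential.

The propagator of the original model is the $\beta\beta$ block of the inverse of
the quadratic form (\ref{quad}). Its inverse is obtained by eliminating $\sigma$.
With $\bar w_\mu=w_\mu(-p)$, we find
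\begin{equation}\label{exact}
\Gamma_{\mu\nu}(p)=p^2\delta_{\mu\nu}-p_\mu p_\nu
+\frac{2\lambda\,\bar w_\mu w_\nu}{A_1+2\lambda A_0}.
\end{equation}
To all orders, the inverse propagator is the Maxwell kernel plus a matrix of rank
one. All of its dependence on the potential is displayed in Eq.~(\ref{exact}). In
particular, the $O(Y^3)$ terms of $V$ have no effect on it.

Multiplying out, one checks that the inverse of Eq.~(\ref{exact}) is
\begin{equation}\label{prop}
\mathcal D_{\mu\nu}=\frac1{p^2}
\left(\delta_{\mu\rho}-\frac{p_\mu w_\rho}{w\cdot p}\right)
\left(\delta_{\rho\nu}-\frac{\bar w_\rho p_\nu}{\bar w\cdot p}\right)
+\frac{a\,p_\mu p_\nu}{(w\cdot p)(\bar w\cdot p)} .
\end{equation}
The other two exact correlators are $\mathcal D\bar w/a$ and
$w\mathcal D\bar w/a^2-1/a$, that is,
\begin{equation}\label{G}
\langle\beta_\mu(p)\sigma(-p)\rangle=p_\mu G(p),\qquad G=\frac1{w\cdot p},
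\qquad\langle\sigma\sigma\rangle=0 .
\end{equation}
Between conserved currents $\mathcal D_{\mu\nu}$ reduces to $\delta_{\mu\nu}/p^2$.
The NG photon acquires no mass, no change of residue and no Lorentz-violating
dispersion. This is the outcome suggested by Refs.~\cite{Nambu,AC,EU,EM}, obtained
here without a constraint on the massive mode. Furthermore, the denominators in
Eqs.~(\ref{prop}) and (\ref{G}) do not involve $\lambda$. Although the self-energy
is not transverse, it never produces a $\lambda$-dependent mass shell.

\medskip
\emph{The complete one-loop self-energy.}
Let $q=k+p$, $\omega'=\omega+\Omega$ and $\int_k=\mu^\epsilon\int d^Dk/(2\pi)^D$.
There are three one-loop graphs,
\begin{equation}\label{graphs}
\begin{gathered}
w_i^{(1)}=-\int_kD^\perp_{ij}(k)\,q_j\,r(\omega'),\qquad
a_1^{(1)}=\int_kq_iD^\perp_{ij}(k)\,q_j\,s(\omega'),\\
a_0^{(1)}=\frac12\int_kD^\perp_{ij}(k)D^\perp_{ij}(q),
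\end{gathered}
\end{equation}
and $n\cdot w^{(1)}=0$. They are evaluated in the Appendix with the PV
prescription. Writing $\Delta=2/\epsilon-\gamma+\ln4\pi$, where $\gamma$ is Euler's
constant, we obtain as $\epsilon\to0$
\begin{align}
w^{(1)}_\mu&=-\frac{\Omega\,\bp_\mu}{12\pi^2}
\left[\Delta+\frac53-\ln\frac{4\Omega^2}{\mu^2}\right],\label{w1}\\
a_1^{(1)}&=-\frac{P^2}{12\pi^2}\left[\Delta-\frac13-\ln\frac{4\Omega^2}{\mu^2}\right],
\label{a1}\\
a_0^{(1)}&=\frac1{16\pi^2}\left[\Delta+1-\ln\frac{p^2}{\mu^2}+2g(c)\right].\label{a0}
\end{align}
Here $c=\cos^2\theta=\Omega^2/p^2$, with $0\le\theta<\pi/2$, and
\begin{equation}\label{g}
g(c)=1-\frac1c+\frac{\ln4c}{2c}+\left(\frac1c-2\right)\mathcal C(c),\qquad
\mathcal C(c)=\frac{{\rm Cl}_2(\pi-2\theta)}{\sin2\theta},
\end{equation}
where ${\rm Cl}_2(x)=\sum_{l\ge1}l^{-2}\sin lx$ is the Clausen function. The
one-loop term of Eq.~(\ref{exact}) is
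\begin{equation}\label{oneloop}
\Gamma^{(1)}_{\mu\nu}=2\lambda\left(n_\mu w^{(1)}_\nu+w^{(1)}_\mu n_\nu
-n_\mu n_\nu a_1^{(1)}\right)-4\lambda^2b_\mu b_\nu\,a_0^{(1)} .
\end{equation}

In Minkowski space and in the normalization of Ref.~\cite{MSA}, where
$I_{div}=i/(8\pi^2\epsilon)$, its pole reads
\begin{equation}\label{pole}
\Pi^{\mu\nu}_{div}=\left\{\frac{8\lambda}3\left[
\frac{b\cdot p}{b^2}(b^\mu p^\nu+p^\mu b^\nu)
-\frac{b^2p^2+(b\cdot p)^2}{b^4}\,b^\mu b^\nu\right]
+4\lambda^2b^\mu b^\nu\right\}I_{div}.
\end{equation}
The term of order $\lambda$ is precisely the result of Ref.~\cite{MSA}. The term of
order $\lambda^2$ is a correction to the mass matrix $2\lambda b^\mu b^\nu$. Its
integrand appears in the appendices of Refs.~\cite{MSA,BM}, but it is absent from
their final expressions. It is the larger of the two terms when
$p^2\ll\lambda b^2$.

The term of order $\lambda$ cannot be absorbed in $\lambda$, $b_0$ or the
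normalization of $B_\mu$, since these generate only $K_{\mu\nu}$, $b_\mu b_\nu$ and
$\delta_{\mu\nu}$. The counterterms of Ref.~\cite{MSA} rescale separate pieces of
the Maxwell term, and so they go beyond the Lorentz-invariant KS Lagrangian.

\medskip
\emph{The mass term.}
By Eq.~(\ref{series}), the only loop correction to $w_\mu/v$ or to $a$ that is not
suppressed by $1/v^2$ is $a_0^{(1)}$. Hence, to all loop orders,
\begin{equation}
\Gamma_{\mu\nu}=K_{\mu\nu}+m_{\mu\nu}(p)+O(v^0),\qquad
m_{\mu\nu}(p)=\frac{b_\mu b_\nu}{\alpha+a_0^{(1)}(p)} .
\end{equation}
The $L$-loop part of $m_{\mu\nu}$ is $2\lambda b_\mu b_\nu(-2\lambda a_0^{(1)})^L$.
At each loop order the remainder carries extra powers of $1/v^2$, so this is the
leading term of the expansion in $p^2/b^2$.

All the poles of $m_{\mu\nu}$ are removed by the single substitution
$\alpha=1/[2\lambda(\mu)]-\Delta/16\pi^2$. We then have
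\begin{equation}\label{mass}
m_{\mu\nu}(p)=\frac{2\lambda(\mu)\,b_\mu b_\nu}
{1+\dfrac{\lambda(\mu)}{8\pi^2}\left[1-\ln\dfrac{p^2}{\mu^2}+2g(c)\right]},
\qquad \mu\frac{d\lambda}{d\mu}=\frac{\lambda^2}{4\pi^2}.
\end{equation}
The running of the mass term is thus one-loop exact. As $p\to0$ in a fixed
direction, $m_{\mu\nu}\simeq16\pi^2b_\mu b_\nu/\ln(\mu^2/p^2)$, which tends to zero
and is independent of $\lambda$. The two photon polarizations screen the
longitudinal mass, just as Goldstone bosons make the longitudinal susceptibility of
a ferromagnet diverge \cite{PP}.

\medskip
\emph{The pole of the massive mode.}
At tree level $G=1/(v\Omega)$. Equation (\ref{w1}) shows that loops add logarithms
of $\Omega$ with the coefficient
\begin{equation}
\kappa=\frac{P^2}{6\pi^2v^2}.
\end{equation}
We now compute $vG$ to all orders in $\kappa$, in the limit $v\to\infty$ at fixed
$\kappa$ and $\Omega$. This is the region $|\Omega|\ll P$ close to the pole. We use
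the retarded prescription and take ${\rm Im}\,\Omega<0$.

By Eq.~(\ref{G}), the graphs for $\langle\beta_\mu\sigma\rangle$ are strings of
$m=1$ graphs joined by mixed lines. At $L$ loops they have $2L$ vertices, a tree of
mixed lines that reaches all of them, and $L$ photon lines. We choose the photon
momenta as loop momenta. Then $p$ flows only along the path in the tree from the
external $\sigma$ to the external $\beta$. The last line of this path gives
$p_\mu/(v\Omega)$. There are at most $2L$ other lines on it, each linear in $\bp$.
By rotational invariance, the $L$-loop term of $vG$ is therefore $v^{-2L}$ times a
polynomial in $P^2$ of degree at most $L$. Only its top coefficient survives in our
limit.

The top coefficient comes from graphs in which all $2L$ vertices lie on the path,
each absorbing one end of a photon line. In these graphs the lines of the path,
other than the last, are replaced by $\bp_\mu\,r/v$. The transverse integral of
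each photon line then factorizes and gives
$\delta_{ij}(1-\omega^2s/d)\int d^dk/[(2\pi)^dk^2]$. Here we may set $\omega^2s=1$
and $\eta=0$, because for $1<\epsilon<2$ all the remaining integrals converge
absolutely. In terms of the coordinate $t$ conjugate to $\omega$, the photon lines
are the contractions of a Gaussian process,
\begin{equation}\label{Phi}
\langle A_i(t)A_j(0)\rangle=\delta_{ij}\Big(1-\frac1d\Big)\Phi(t),\qquad
\Phi(t)=\int_k\frac{e^{i\omega t}}{k^2}
=\frac{\mu^\epsilon\,\Gamma(1-\epsilon/2)}{4\pi^{2-\epsilon/2}}\,|t|^{\epsilon-2}.
\end{equation}

Each factor $r$ becomes $i$ times a step function, and each vertex inserts
$-\bp\cdot\mathbf A(t)/v$. The ordered integrals along the path build an
exponential. Writing $vG=i\int_0^\infty dt\,e^{-i\Omega t}E(t)$, we find
\begin{equation}\label{E}
E(t)=\left\langle\exp\left[-\frac iv\int_0^tdu\,\bp\cdot\mathbf A(u)\right]\right\rangle
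=\exp\left[\Big(1-\frac1d\Big)\frac{P^2}{v^2}\,F_\epsilon\,t^\epsilon\right].
\end{equation}
In the Gaussian average we used $\int_0^tdu\,(t-u)\Phi(u)=-F_\epsilon t^\epsilon$,
where
\begin{equation}\label{F}
F_\epsilon=\frac{\mu^\epsilon\,\Gamma(1-\epsilon/2)}{4\pi^{2-\epsilon/2}\,\epsilon(1-\epsilon)} .
\end{equation}
The $L$-loop term of $vG$ is consequently
\begin{equation}
\frac{\Gamma(1+L\epsilon)}{L!\;\Omega}
\left[\Big(1-\frac1d\Big)\frac{P^2}{v^2}\,F_\epsilon\,(i\Omega)^{-\epsilon}\right]^L,
\end{equation}
which can be continued to small $\epsilon$.

The exponent in Eq.~(\ref{E}) equals
$\frac\kappa2(\Delta+\frac53)+\kappa\ln(e^\gamma\mu t/2)+O(\epsilon)$. All the poles
are thus collected in the factor $Z=\exp[\frac\kappa2(\Delta+\frac53)]$. Dividing by
it and letting $\epsilon\to0$ at each order in $\kappa$, we obtain
\begin{equation}\label{branch}
Z^{-1}G=\frac{\Gamma(1+\kappa)}{b\cdot p}
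\left(\frac{e^\gamma\mu}{2i\Omega}\right)^{\kappa},
\end{equation}
where the series in $\kappa$ converges for $|\kappa|<1$. At first order, the average
of this expression and its advanced counterpart reproduces the PV result
(\ref{w1}).

The singularity of the massive mode stays at $b\cdot p=0$, but it becomes a branch
point. In Minkowski space the exponent is
\begin{equation}
\kappa=\frac{b^2p^2-(b\cdot p)^2}{6\pi^2b^4},
\end{equation}
for any potential in our class. In the rest frame of a timelike $b_\mu$ it equals
$-\bp^2/(6\pi^2b^2)$. The response $E(t)$, which is constant at tree level, then
decays as $t^{-\bp^2/6\pi^2b^2}$. The reason is visible in the classical equation
$\partial_\mu(\sigma B^\mu)=0$. The massive mode is carried along the lines of
$B^\mu$, and the vacuum fluctuations of these lines dephase its Fourier components.

\section{Conclusions}\label{sec:concl}

We have extended the one-loop analysis of the KS self-energy to all orders. The
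counting identity (\ref{count}) fixes the exact inverse propagator to be the Maxwell
kernel plus a matrix of rank one, with a known dependence on $\lambda$. The absence
of a mass correction found in Ref.~\cite{MSA} persists to all orders for the NG
photon. For the longitudinal mass term it holds only at order $\lambda$. That term
is renormalized at one loop, and its leading part sums to Eq.~(\ref{mass}). Near
$b\cdot p=0$ the loop corrections exponentiate and replace the pole of the massive
mode by a branch point.

These are statements about perturbation theory, and they do not remove the
instability of the classical Hamiltonian. Equation (\ref{exact}) holds at any value
of the regulator $\eta$. We have taken $\eta\to0$ in the terms that we evaluated,
but we have not shown that this limit exists for the other higher-loop coefficients
in Eq.~(\ref{series}). Equation (\ref{branch}) was derived in the retarded
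prescription, and its agreement with the PV prescription was checked only at one
loop. Lightlike vacua and the stable cubic potentials of Refs.~\cite{ZLX,BPW}, for
which $V''(0)=0$, require a different expansion. It would be interesting to treat
those cases, and to see how charged matter changes the running of $\lambda$ and the
exponent $\kappa$.

\appendix*
\section{One loop integrals}

We use the PV prescription and define
\begin{equation}
J_l=\int_k\frac1{k^2\,\omega'^{\,l}},\qquad T_l=\int_k\frac1{k^2q^2\,\omega^l}.
\end{equation}
Polynomials in $\bk$ and the scaleless integrals $\int_k1/(k^2\omega^l)$ vanish.
Since $\Omega\ne0$, the poles at $\omega=0$ and $\omega'=0$ are distinct, and
partial fractions may be used.

When $1/k^2$ is the only quadratic denominator, odd powers of $\bk$ drop out, and we
may replace $k_ik_j\to\delta_{ij}\bk^2/d$ and $\bk^2\to-\omega^2$. The first two
integrals in Eq.~(\ref{graphs}) become
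\begin{equation}\label{wa}
w^{(1)}_i=-\Big(1-\frac1d\Big)p_iJ_1,\qquad a_1^{(1)}=\Big(1-\frac1d\Big)P^2J_2 .
\end{equation}
For ${\rm Im}\,\Omega<0$, Eqs.~(\ref{Phi}) and (\ref{F}) give
$J_1=i\int_0^\infty dt\,e^{-i\Omega t}\Phi(t)
=\Omega F_\epsilon\Gamma(1+\epsilon)(i\Omega)^{-\epsilon}$. The PV integral is the
average of the boundary values from the two half-planes,
\begin{equation}\label{J}
J_1=\Omega F_\epsilon\,\Gamma(1+\epsilon)\cos\frac{\pi\epsilon}2\,|\Omega|^{-\epsilon}
=\frac{\Omega}{8\pi^2}\left[\Delta+2-\ln\frac{4\Omega^2}{\mu^2}\right]+O(\epsilon).
\end{equation}
Also $J_2=-\partial J_1/\partial\Omega=-(1-\epsilon)J_1/\Omega$. With
$1-1/d=\frac23(1-\epsilon/6)+O(\epsilon^2)$, these formulas yield Eqs.~(\ref{w1})
and (\ref{a1}).

For the third integral, the relations $\bk^2=k^2-\omega^2$,
$\bq^2=q^2-\omega'^2$ and $\bk\cdot\bq=k\cdot q-\omega\omega'$ give
\begin{equation}\label{five}
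2a_0^{(1)}=\int_k\frac1{k^2q^2}\left[d-1+\frac{k^2}{\omega^2}+\frac{q^2}{\omega'^2}
-\frac{2k\cdot q}{\omega\omega'}+\frac{(k\cdot q)^2}{\omega^2\omega'^2}\right].
\end{equation}
We insert $2k\cdot q=k^2+q^2-p^2$ and $1/(\omega\omega')=(1/\omega-1/\omega')/\Omega$,
and use the substitution $k\to-q$, which sends $\omega\to-\omega'$. The first term of
Eq.~(\ref{five}) is $(d-1)T_0$, the next two add up to $2J_2$, and the fourth is
$2(J_1+p^2T_1)/\Omega$. In the last one $q^2/k^2$ may be replaced by
$(2\omega\Omega+p^2)/k^2$, so that it equals
\begin{align}
&\int_k\frac{\omega\Omega-p^2/2}{k^2\omega^2\omega'^2}
+\frac{p^4}4\int_k\frac1{k^2q^2\omega^2\omega'^2}\nonumber\\
&\qquad=-J_2-\frac{J_1}\Omega-\frac1{2c}\left(J_2+\frac{2J_1}\Omega\right)
+\frac{p^2}{2c}\left(T_2-\frac{2T_1}\Omega\right).
\end{align}
Collecting the terms, with $U=J_2+p^2T_2$, we have
\begin{equation}\label{sum}
2a_0^{(1)}=(d-1)T_0+\Big(1-\frac1c\Big)\Big(J_2+\frac{J_1}\Omega\Big)+\frac U{2c}
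+\Big(2-\frac1c\Big)\frac{p^2T_1}\Omega .
\end{equation}
Here $T_0=[\Delta+2-\ln(p^2/\mu^2)]/16\pi^2$ is the usual bubble, and
$J_2+J_1/\Omega=\epsilon J_1/\Omega\to1/4\pi^2$.

The integral $T_1$ is finite at $D=4$. The three-dimensional bubble is
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\frac1{k^2q^2}=\frac1{4\pi P}\arctan\frac P{|\omega|+|\omega'|}.
\end{equation}
With $y=|2\omega+\Omega|$ we have $|\omega|+|\omega'|=\max(y,|\Omega|)$, and
therefore
\begin{equation}
\frac{2T_1}\Omega=\int_k\frac1{k^2q^2\omega\omega'}
=\frac1{2\pi^2P}\;{\rm PV}\!\int_0^\infty\frac{dy}{y^2-\Omega^2}\,
\arctan\frac P{\max(y,|\Omega|)} .
\end{equation}
Since ${\rm PV}\!\int_0^\infty dy/(y^2-\Omega^2)=0$, we may subtract
$\arctan(P/|\Omega|)$ from the last factor, which leaves only the range $y>|\Omega|$.
Integrating by parts and setting $u=(y-|\Omega|)/(y+|\Omega|)$, we get
\begin{equation}\label{T1}
T_1=\frac{\Omega}{4\pi^2p^2}\int_0^1\frac{du\,\ln u}{1+2u\cos2\theta+u^2}
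=-\frac{\Omega\,\mathcal C(c)}{4\pi^2p^2}.
\end{equation}
The last step uses the expansion
$\sin2\theta/(1+2u\cos2\theta+u^2)=\sum_{l\ge1}(-u)^{l-1}\sin2l\theta$.

To find $U$, regard $T_1$ as a function of an unnormalized vector $n$. It is
homogeneous of degree $-1$, so that $T_1=-(n\cdot p)\,\mathcal C(c)/(4\pi^2n^2p^2)$
with $c=(n\cdot p)^2/(n^2p^2)$. Using $2k\cdot p=q^2-k^2-p^2$, we obtain at $n^2=1$
\begin{equation}
U=-\int_k\frac{2k\cdot p}{k^2q^2\omega^2}=2\,p\cdot\frac{\partial T_1}{\partial n}
=-\frac{(1-2c)\,\mathcal C+2c(1-c)\,\mathcal C'}{2\pi^2}=\frac{\ln4c}{4\pi^2}.
\end{equation}
The last equality follows by differentiating
$\mathcal C\sin2\theta={\rm Cl}_2(\pi-2\theta)$ with respect to $\theta$, since
${\rm Cl}_2'(x)=-\ln[2\sin(x/2)]$. Substitution in Eq.~(\ref{sum}) gives
Eqs.~(\ref{a0}) and (\ref{g}).

Two limits provide checks. At $\bp=0$ the integrand of $2a_0^{(1)}$ in
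Eq.~(\ref{graphs}) is $(d-1)/(k^2q^2)$ plus a term independent of $\bk$, so $g(1)$
must vanish. It does, because $\mathcal C(1)=\ln2$. As $c\to0$, the terms in $1/c$
cancel in Eq.~(\ref{g}) and $g\simeq\frac23\ln c$. This agrees with the contribution
$(1-1/d)J_2$ that $a_0^{(1)}$ receives from the regions where $k$ or $q$ is of order
$\Omega$.

\end{document}
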